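# Factorial bounds for approximating Markov networks of bounded treewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how closely a maximum likelihood Markov network of treewidth at most $k$ can be approximated in polynomial time. Karger and Srebro (2001) approximated the gain in log-likelihood over independence within a factor $8^k k!\,(k+1)!$, and it has remained open whether so severe a dependence on $k$ is needed. We show that a factorial dependence is unavoidable. Unless $\mathrm P=\mathrm{NP}$, no polynomial time algorithm achieves a factor $k^{(1/3-o(1))k}$, even for binary data, and even if it may return a graph of any larger fixed treewidth. We also give a deterministic algorithm with factor $6^{k+1}(k+1)!$. The best attainable factor is therefore $k^{\Theta(k)}$. Both results exploit the independence of the parts of a decomposable graph that lie on different sides of a complete separator.

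## 1. Introduction

A Markov network is useful in practice only if its marginal distributions can be computed, and the usual way to ensure this is to bound the treewidth of its graph. When the graph is unknown, we are led to seek the network of treewidth at most $k$ with the largest likelihood. It suffices to search among decomposable graphs whose cliques have at most $k+1$ vertices.

Chow and Liu (1968) solved the case $k=1$ by a maximum weight spanning tree. For every $k\ge2$ the problem is NP-hard [Srebro (2003)]. Karger and Srebro (2001) measured a graph by its gain in log-likelihood over the model of complete independence, and showed that for fixed $k$ the largest gain can be approximated in polynomial time within a factor
$$8^k\,k!\,(k+1)!. \tag{1.1}$$
This leaves open whether the factor could be made independent of $k$, polynomial in $k$, or at least singly exponential.

Later work has given guarantees when the data come from a distribution close to one of small treewidth [Narasimhan and Bilmes (2004)], exact algorithms that take exponential time [Korhonen and Parviainen (2013)], and convex relaxations [Kumar and Bach (2013)]. For the related class of polytrees with in-degree at most $k$, a factor $k+1$ is attainable [Harviainen, Sommer and Sorge (2026)]. For treewidth, we know of no improvement on (1.1), and of no lower bound that grows with $k$.

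Our purpose is to determine the order of growth of the best factor. We prove that, unless $\mathrm P=\mathrm{NP}$, it lies between
$$k^{(1/3-o(1))k}\qquad\text{and}\qquad 6^{k+1}(k+1)!.$$
The lower bound excludes all three possibilities above, and the upper bound removes one of the two factorials in (1.1). We do not determine the constant in the exponent.

The approach has a parallel in the structural Markov property of Byrne and Dawid (2015). They observe that the two sides of a complete separator can be chosen freely and then glued, that the clique vector is additive under this operation, and that it is natural to make the two sides of a random graph conditionally independent. We use the free choice to multiply approximation gaps. We use an analogous conditional independence to define random trees of candidate cliques, which serve both to round a linear program and to build hard instances.

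Several ingredients come from elsewhere. Our algorithm retains the covering lemma and linear program of Karger and Srebro (2001), and only the rounding is new. Growing a tree from its root with conditional probabilities is the method of Garg, Konjevod and Ravi (2000). Halperin and Krauthgamer (2003) showed, for the group Steiner problem, that repeating a hard instance down a tree can produce a gap proportional to its depth. We adapt this idea to a setting with no budget constraint, in which each reward involves only three vertices. Amplifying a gap by products is a classical device [Garey and Johnson (1979)], and encoding hyperedges by biased parities is due to Srebro (2003).

Section 2 fixes notation and states the results that we quote. Section 3 gives the algorithm. Section 4 constructs instances whose gap is nearly linear in the width, and Section 5 multiplies these gaps and converts the instances into data. Section 6 discusses what remains open. Two longer proofs are placed in the Appendix.

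## 2. Background

We follow Lauritzen (1996) for the terminology of graphical models. Logarithms are natural, and $H_m=\sum_{t=1}^m1/t$.

### 2.1. Graphs

A graph is *decomposable* if it has a *perfect numbering*: an ordering of its vertices in which the set $\operatorname{pa}(v)$ of earlier neighbours, or *parents*, of each vertex $v$ is complete. Its *width* is the size of its largest clique minus one. We write $\mathfrak U_k$ for the decomposable graphs of width at most $k$ on the vertex set under discussion. A graph has treewidth at most $k$ if and only if it is a subgraph of a member of $\mathfrak U_k$.

Induced subgraphs of a graph in $\mathfrak U_k$ are again decomposable of width at most $k$. Since $|\operatorname{pa}(v)|\le k$, such a graph on $n$ vertices has at most $kn$ edges and can be properly coloured with $k+1$ colours.

Let $\mathcal G$ and $\mathcal G'$ be decomposable graphs on $A$ and $B$, both complete on $A\cap B$. Their union is the *graph product* $\mathcal G\otimes\mathcal G'$. It is decomposable, and each of its complete sets lies in $A$ or in $B$ [Byrne and Dawid (2015), Proposition 3.1].

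The *closure* of a rooted forest joins each vertex $v$ to the set $\operatorname{an}(v)$ of its proper ancestors. It is decomposable, with $\operatorname{pa}(v)=\operatorname{an}(v)$. If every path from a root has at most $k+1$ vertices, the closure is in $\mathfrak U_k$, and we call the forest a *$k$-windmill*, shortening a term of Karger and Srebro (2001).

### 2.2. Scores

Let $\phi$ be a nondecreasing function on subsets of $V$, with $\phi(\varnothing)=0$, and define the *local gains*
$$g(v,S)=\phi(S\cup\{v\})-\phi(S)\ge0.$$
The *score* of a decomposable graph is
$$s(\mathcal G)=\sum_{v\in V}g(v,\operatorname{pa}(v)). \tag{2.1}$$
This is the inner product of $\phi$ with the clique vector of $\mathcal G$, so it does not depend on the numbering [Byrne and Dawid (2015), Sections 3.4 and 5.3].

Put $\operatorname{opt}_k=\max\{s(\mathcal G):\mathcal G\in\mathfrak U_k\}$. An algorithm *achieves the factor $\rho$* if it always returns $\mathcal G\in\mathfrak U_k$ with $s(\mathcal G)\ge\operatorname{opt}_k/\rho$. Throughout, $k$ is fixed when we speak of polynomial time.

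**Example 2.1** (Likelihood). Given a sample of discrete variables $(X_v)_{v\in V}$, let $\operatorname{ent}(A)$ be the entropy of the empirical distribution of $X_A$, and take
$$\phi(A)=\sum_{v\in A}\operatorname{ent}(\{v\})-\operatorname{ent}(A).$$
Then $g(v,S)$ is the empirical mutual information of $X_v$ and $X_S$. The score is the maximised log-likelihood per observation under $\mathcal G$, minus that under complete independence. We call it the *likelihood gain*.

**Example 2.2** (Hypergraphs). Given a set $\mathcal E$ of nonempty subsets of $V$, called *hyperedges*, let $\phi(A)$ count those contained in $A$. We say that $\mathcal G$ *covers* a hyperedge if that set is complete in $\mathcal G$. Each covered hyperedge is counted in (2.1) once, at its last vertex, so the score is the number $\operatorname{cov}(\mathcal G)$ of covered hyperedges. We denote the optimum by $\operatorname{opt}_k(\mathcal E)$.

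### 2.3. Quoted results

A *matching instance* consists of disjoint sets $U_1,U_2,U_3$, each of size $q$, and a collection $\mathcal T$ of triples having one element in each, such that every element of $U=U_1\cup U_2\cup U_3$ lies in at most three triples. A *matching* is a set of disjoint triples.

**Theorem 2.1** [Petrank (1994)]. *There is a constant $\gamma\in(0,1)$ for which it is NP-hard to distinguish matching instances having a matching of size $q$ from those in which every matching has size at most $(1-\gamma)q$.*

We fix this $\gamma$, and call the two kinds of instance *perfect* and *deficient*.

**Theorem 2.2** [Motzkin and Straus (1965)]. *If a finite graph has no independent set of size greater than $\alpha$, then for all nonnegative vertex weights $p_i$,*
$$\Big(\sum_i p_i\Big)^2\le\alpha\Big(\sum_i p_i^2+2\sum_{\text{edges }\{i,j\}}p_ip_j\Big).$$

We also use the inequality of Harris (1960): for decreasing events determined by finitely many independent binary variables, the probability of their intersection is at least the product of their probabilities.

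## 3. Approximation by windmills

### 3.1. A linear relaxation

The first step is to restrict the search to windmills. We include the short proof for completeness.

**Lemma 3.1** [Karger and Srebro (2001)]. *For every $\mathcal G\in\mathfrak U_k$ there is a $k$-windmill on $V$ with*
$$\sum_v g(v,\operatorname{an}(v))\ge\frac{1}{(k+1)!}\sum_v g(v,\operatorname{pa}(v)).$$

*Proof.* Colour $\mathcal G$ properly with $1,\dots,k+1$, and permute the colours uniformly at random. If $v$ has colour $i$ and has a parent of colour $i-1$, then that parent is unique, and we attach $v$ below it. Otherwise $v$ is a root. This defines a $k$-windmill.

List $\operatorname{pa}(v)\cup\{v\}$ in the order of the numbering as $v_1,\dots,v_j=v$. With probability at least $1/(k+1)!$, each $v_i$ has colour $i$. In that case $v_1$ is a root and each later $v_i$ is attached below $v_{i-1}$, so $\operatorname{an}(v)=\operatorname{pa}(v)$. As the gains are nonnegative, the inequality holds in expectation. $\square$

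A *word* is a sequence of at most $k+1$ distinct vertices. For a nonempty word $p=(v_1,\dots,v_j)$, let $p^-$ be the word with its last vertex removed, and put $g_p=g(v_j,\{v_1,\dots,v_{j-1}\})$. Write $p\prec p'$ if $p$ is a proper prefix of $p'$.

Consider maximising $\sum_{p\ne\varnothing}g_px_p$ over $x\ge0$, subject to $x_\varnothing=1$ and
$$\sum_{p'\succ p,\ p'\text{ ends in }v}x_{p'}\le x_p\qquad\text{for all words }p\text{ and all }v\in V. \tag{3.1}$$
The indicator of the paths from the roots of a $k$-windmill is feasible. By Lemma 3.1, the optimum of this linear program is at least $\operatorname{opt}_k/(k+1)!$.

### 3.2. A branching law

Fix a feasible $x$ and $\theta\in(0,1/2)$. For each nonempty word $p$, toss an independent coin with success probability $\theta x_p/x_{p^-}$, taken to be zero if $x_{p^-}=0$. This is at most $\theta$, by (3.1). Let $T$ be the set of words all of whose nonempty prefixes have successful coins. Then
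$$\Pr(p\in T)=\theta^{|p|}x_p,$$
and the branches that leave a word in $T$ are conditionally independent.

The same vertex may end several words of $T$. We resolve such conflicts in favour of the longer word.

**Definition 3.1.** A *rival* of a nonempty word $p$ is a word $p'\ne p$ with the same last vertex and with $|p'|\ge|p|$. Let $T^*$ consist of the nonempty words in $T$ none of whose nonempty prefixes has a rival in $T$.

The set $T^*$ is closed under taking nonempty prefixes, and its words have distinct last vertices. It therefore defines a $k$-windmill, to which we add any unused vertices as isolated roots. The closure of this windmill has score at least $\sum_{p\in T^*}g_p$.

**Lemma 3.2.** *For every nonempty word $p$,*
$$\Pr(p\in T^*)\ge\Big(\frac{\theta(1-2\theta)}{1-\theta}\Big)^{|p|}x_p.$$

*Proof.* Assume $x_p>0$ and condition on $p\in T$. This fixes the coins of its prefixes $p_1,\dots,p_{|p|}$ and leaves the others independent. Let $p_0$ be the empty word.

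Let $p'$ be a rival of $p_j$, and let $p_i$ be the longest common prefix of $p'$ and $p$. If $i\ge j$, then the last vertex of $p'$ also occurs in position $j$, forcing $p'=p_j$. Hence $i<j\le|p'|$, and
$$\Pr(p'\in T\mid p\in T)=\theta^{|p'|-i}\frac{x_{p'}}{x_{p_i}}\le\theta^{j-i}\frac{x_{p'}}{x_{p_i}}.$$
Applying (3.1) at each $p_i$, the conditional expected number of rivals of $p_j$ in $T$ is at most
$$\sum_{i=0}^{j-1}\theta^{j-i}\le\frac{\theta}{1-\theta}.$$
So $p_j$ has no rival in $T$ with conditional probability at least $(1-2\theta)/(1-\theta)$. These $|p|$ events are decreasing, and the result follows from Harris's inequality. $\square$

**Theorem 3.3.** *For each $k\ge1$, a deterministic polynomial time algorithm achieves the factor $6^{k+1}(k+1)!$. This holds for every rational score of the form (2.1), and for the likelihood gain.*

*Proof.* Solve the linear program and take $\theta=3/10$. By Lemma 3.2,
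$$\mathbb E\sum_{p\in T^*}g_p\ge\Big(\frac6{35}\Big)^{k+1}\frac{\operatorname{opt}_k}{(k+1)!}. \tag{3.2}$$

To remove the randomness, fix the coins one at a time so that the conditional expectation never decreases. For this it suffices to compute $\Pr(p\in T^*)$ for arbitrary success probabilities $a_r$ of the coins. Let $\mathcal C$ be the set of rivals of the nonempty prefixes of $p$. Put $a'_r=1$ for these prefixes, and $a'_r=a_r$ for other words. Define $y_r=0$ for $r\in\mathcal C$, and otherwise
$$y_r=\prod_{r':\,(r')^-=r}\big(1-a'_{r'}+a'_{r'}y_{r'}\big).$$
Then $\Pr(p\in T^*)=y_\varnothing\prod_j a_{p_j}$, which is computable in polynomial time.

The argument uses only a nonnegative table of local gains. For a sample of size $M$, each mutual information is either zero, which can be tested exactly, or at least $1/(2M^4)$, by Pinsker's inequality. We can thus replace the gains by rational numbers within a factor $1.01$ of them. Since $1.01^2\cdot35/6<6$, the stated factor still holds. $\square$

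## 4. A gap that grows with the width

We now construct a hypergraph of triples for which width $m$ gives a gap of order $m/\log m$. Its vertices are *hubs*, arranged in $m$ levels, and *clients*. Each hub has many possible lines of ancestors, but a graph of bounded width allows most hubs only one. Each client is offered a random tree of such lines, and is rewarded for finding many hubs that agree on one of them. A perfect matching supplies a full line to every client. For a deficient instance, the independence of the branches makes long lines rare.

### 4.1. The candidate tree

Fix integers $m,N\ge2$ and a matching instance. For $S\in\mathcal T$, let $f(S)$ be its element in $U_1$. Choose $\iota(S)\in\{1,2,3\}$ so that the pair $(f(S),\iota(S))$ determines $S$.

Let $B_1=\{1,\dots,N\}$, and for $2\le j\le m$ let $B_j$ be the set of all maps $\{1,2,3\}^j\to B_{j-1}$. Put $b_0=1$ and $b_j=|B_j|$, so that each $b_j/b_{j-1}$ is an integer not less than $N$. The hubs of level $j$ form the set
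$$V_j=U_1^{\,j}\times B_j,\qquad |V_j|=q^jb_j.$$

**Definition 4.1.** The *candidate tree* has a root at level $0$. Its *nodes* at level $j$, for $1\le j\le m$, are the sequences
$$c=(S_1,\dots,S_j;\beta),\qquad S_1,\dots,S_j\in\mathcal T,\quad\beta\in B_j.$$
The *type* of $c$ is $S_j$, its *pattern* is $\iota(c)=(\iota(S_1),\dots,\iota(S_j))$, and its *label* is the hub
$$\operatorname{lab}(c)=(f(S_1),\dots,f(S_j);\beta)\in V_j.$$
Nodes of level $1$ are children of the root. For $j\ge2$, the node $c$ is a child of $(S_1,\dots,S_{j-1};\beta(\iota(c)))$.

Every node of level $j-1$ has exactly $b_j/b_{j-1}$ children of each type. A node is determined by its label and pattern, so a hub of level $j$ labels at most $3^j$ nodes.

### 4.2. Clients

**Definition 4.2.** The random subtree $R$ of the candidate tree is grown from the root as follows. At each node of level less than $m$ that has been reached, draw $u$ uniformly from $U$. For each triple $S$ containing $u$, add one uniformly chosen child of type $S$. All draws are independent.

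A given triple contains $u$ with probability $1/q$. Hence the *mass* of a node $c$ of level $j$ is
$$\mu(c)=\Pr(c\in R)=\frac1{q^jb_j}=\frac1{|V_j|}, \tag{4.1}$$
and the root has mass $1$.

We realise $R$ on a finite uniform probability space $\Omega$. For each $0\le j<m$ and each position in $\{1,2,3\}^j$, a point of $\Omega$ records an element of $U$ and three numbers in $\{1,\dots,b_{j+1}/b_j\}$. These specify the draws at the corresponding node, if it exists, with the triples through each element taken in a fixed order. For fixed $m$ and $N$, the size of $\Omega$ is polynomial in $q$. Also $|\Omega|\ge q^mb_m^3\ge N|V_m|$.

**Definition 4.3.** The *clients* are the points of $\Omega$. The hypergraph $\mathcal E$ has vertex set $V_1\cup\dots\cup V_m\cup\Omega$, and its hyperedges are the sets
$$\{\omega,\operatorname{lab}(c),\operatorname{lab}(c')\},$$
where $c$ and $c'$ are nonroot nodes of $R(\omega)$ and $c$ is a proper ancestor of $c'$.

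**Proposition 4.1.** *For a perfect instance, $\operatorname{opt}_m(\mathcal E)\ge\binom m2|\Omega|$.*

*Proof.* Fix a matching of size $q$, and call a nonroot node *matched* if all its triples belong to it. The map $f$ is injective on the matching, so matched nodes have distinct labels. They therefore define a rooted forest on the hubs.

Every element of $U$ lies in exactly one triple of the matching. Consequently the matched nodes of $R(\omega)$ form a path through the levels $1,\dots,m$. Attach $\omega$ below the last hub of this path. The result is an $m$-windmill whose closure covers $\binom m2$ hyperedges at each client. $\square$

### 4.3. Collisions between independent branches

The deficiency of the instance is used only through the next lemma. Define
$$\psi(p)=p+\frac{p^2}{9},\qquad\chi(p)=p+\frac{(1-\gamma)p^2}{9}.$$

**Lemma 4.2.** *For a deficient instance, let $p_S\in[0,1]$ for $S\in\mathcal T$, and put*
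$$\bar p=\frac1{3q}\sum_{u\in U}\Big(1-\prod_{S\ni u}(1-p_S)\Big).$$
*Then $\psi(\bar p)\le q^{-1}\sum_S\chi(p_S)$.*

*Proof.* Write
$$\lambda=\frac1q\sum_Sp_S,\qquad\sigma=\frac1q\sum_Sp_S^2,\qquad\kappa=\frac1q\sum_{\{S,S'\}}p_Sp_{S'},$$
where the last sum is over unordered pairs of distinct intersecting triples.

For at most three numbers in $[0,1]$, with elementary symmetric functions $e_1,e_2,e_3$, we have $e_3\le e_2/3$. Thus $1-\prod(1-p_S)\le e_1-\frac23e_2$. On averaging over $u$, the mean of $e_1$ is $\lambda$ and the mean of $e_2$ is at least $\kappa/3$. Hence
$$0\le\bar p\le\lambda-\tfrac29\kappa.$$

Independent sets in the intersection graph of the triples are matchings, so Theorem 2.2 gives $\lambda^2\le(1-\gamma)(\sigma+2\kappa)$. Therefore
$$\psi(\bar p)\le\lambda-\tfrac29\kappa+\tfrac19(1-\gamma)(\sigma+2\kappa)\le\lambda+\tfrac19(1-\gamma)\sigma.\qquad\square$$

The difference between $\psi$ and $\chi$ is a saving at every level, which can be used to pay for lengthening a path.

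**Proposition 4.3.** *For a deficient instance, let $\mathcal A$ be any set of nonroot nodes. Let $Z$ be the largest number of members of $\mathcal A$ on a path of $R$ that starts at the root. Then*
$$\mathbb E\binom{Z+1}2\le\frac{25H_m}{9\gamma}\sum_{c\in\mathcal A}\mu(c).$$

*Proof.* Grow a tree from a node $c$ by the rule of Definition 4.2. Let $Z_c^\circ$ be the largest number of members of $\mathcal A$ on a downward path from $c$, not counting $c$. Let $Z_c=Z_c^\circ+1$ if $c\in\mathcal A$, and $Z_c=Z_c^\circ$ otherwise. Define
$$\Psi(c)=\sum_{t\ge1}t\,\psi\big(\Pr(Z_c^\circ\ge t)\big),\qquad \Xi(c)=\sum_{t\ge1}t\,\chi\big(\Pr(Z_c\ge t)\big).$$
At level $m$ we have $\Psi(c)=0$.

Suppose that $c$ has level less than $m$, and fix $t\ge1$. Let $p_S$ be the average of $\Pr(Z_{c'}\ge t)$ over the children $c'$ of type $S$. Given the element drawn at $c$, the branches are independent, so $\Pr(Z_c^\circ\ge t)$ is the number $\bar p$ of Lemma 4.2. Apply that lemma, and then Jensen's inequality to the convex function $\chi$. Multiplying by $t\mu(c)$, summing over $t$ and using (4.1), we obtain
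$$\mu(c)\Psi(c)\le\sum_{c'\text{ child of }c}\mu(c')\,\Xi(c'). \tag{4.2}$$

If $c\notin\mathcal A$, then $\Xi(c)\le\Psi(c)$, since $\chi\le\psi$. If $c\in\mathcal A$, put $p_t=\Pr(Z_c\ge t)$, which vanishes for $t>m$. Then $\Psi(c)=\sum_{t\ge1}(t-1)\psi(p_t)$, so
$$\Xi(c)-\Psi(c)=\sum_{t=1}^m\Big(\psi(p_t)-\frac{\gamma t}9p_t^2\Big)\le\frac19\sum_{t=1}^m\big(10p_t-\gamma tp_t^2\big)\le\frac{25H_m}{9\gamma}. \tag{4.3}$$
The last step maximises each quadratic separately.

Summing (4.2) level by level and using (4.3) gives
$$\Psi(\text{root})\le\frac{25H_m}{9\gamma}\sum_{c\in\mathcal A}\mu(c).$$
Finally, $\mathbb E\binom{Z+1}2=\sum_tt\Pr(Z\ge t)\le\Psi(\text{root})$. $\square$

### 4.4. Graphs of bounded width

It remains to relate an arbitrary graph to a set of nodes of small mass.

**Definition 4.4.** Given a graph on the hubs and clients, a node is *active* if its label is adjacent to the label of one of its nonroot proper ancestors.

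**Lemma 4.4.** *There is a constant $C$, depending only on $m$, with the following property. Let $K\ge1$ and $\mathcal G\in\mathfrak U_K$. Let $\mathcal A$ be the set of active nodes, and define $Z$ as in Proposition 4.3. Then:*

*(i) $\sum_{c\in\mathcal A}\mu(c)\le(m-1)(1+CK/N)$;*

*(ii) for all but a fraction $CK/N$ of the clients $\omega$, at most $Z(\omega)+1$ nodes of $R(\omega)$ have labels adjacent to $\omega$.*

*Proof.* See the Appendix. $\square$

**Theorem 4.5.** *Fix $K\ge m\ge2$, and let $\Delta=\gamma m/(6H_m)$. From a matching instance one can construct, in polynomial time, a hypergraph $\mathcal E$ of triples and a number $Y\ge\max(1,\Delta)$ such that:*

*(i) if the instance is perfect, then $\operatorname{opt}_m(\mathcal E)\ge Y$;*

*(ii) if it is deficient, then $\operatorname{opt}_K(\mathcal E)\le Y/\Delta$.*

*Proof.* Take $\mathcal E$ from Definition 4.3 and $Y=\binom m2|\Omega|$. Part (i) is Proposition 4.1.

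For (ii), let $\mathcal G\in\mathfrak U_K$. Each hyperedge contains exactly one client, and each client lies in at most $m3^{m+1}$ hyperedges. A client satisfying Lemma 4.4(ii) lies in at most $\binom{Z(\omega)+1}2$ covered hyperedges. By Proposition 4.3 and Lemma 4.4(i),
$$\frac{\operatorname{cov}(\mathcal G)}{|\Omega|}\le\frac{25H_m}{9\gamma}(m-1)\Big(1+\frac{CK}N\Big)+m3^{m+1}\frac{CK}N.$$
Choose $N$, depending only on $m$ and $K$, so that the right-hand side is at most $3(m-1)H_m/\gamma=\binom m2/\Delta$. $\square$

The same construction gives a bound when the hyperedges are pairs.

**Corollary 4.6.** *There is $c>0$ such that, for all large $k$, it is NP-hard to approximate within $c\sqrt{k/\log k}$ the largest number of edges in a subgraph of treewidth at most $k$ of a given graph.*

*Proof.* Take $m=K=k$, and join each client $\omega$ to the labels of the nonroot nodes of $R(\omega)$. For a perfect instance, the graph in Proposition 4.1 contains $k|\Omega|$ of these edges. For a deficient instance and large $N$, Lemma 4.4 shows that a member of $\mathfrak U_k$ contains at most $(\mathbb EZ+2)|\Omega|$ of them. Proposition 4.3 gives $\mathbb EZ\le(\mathbb EZ^2)^{1/2}=O(\sqrt{k\log k})$. $\square$

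## 5. Graph products and the likelihood

### 5.1. Multiplying the gap

The instances of Section 4 need width $m$, but each reward depends on only three vertices. Those three vertices can serve as a separator, beyond which a new instance is solved independently. Each repetition then multiplies the gap, while adding only three to the width.

**Definition 5.1.** For a hypergraph $\mathcal E$ of triples, let $\mathcal E^1=\mathcal E$. To form $\mathcal E^{L+1}$, take the vertices of $\mathcal E$ and, for each $e\in\mathcal E$, a separate copy of $\mathcal E^L$ on new vertices. The hyperedges are the sets $e\cup e'$, where $e'$ is a hyperedge of the copy assigned to $e$.

**Lemma 5.1.** *For all $m,K,L\ge1$,*
$$\operatorname{opt}_K(\mathcal E^L)\le\operatorname{opt}_K(\mathcal E)^L\qquad\text{and}\qquad\operatorname{opt}_{m+3(L-1)}(\mathcal E^L)\ge\operatorname{opt}_m(\mathcal E)^L.$$

*Proof.* Both statements follow by induction on $L$. A graph that covers $e\cup e'$ covers both $e$ and $e'$. Applying the width bound to the subgraphs induced on the vertices of $\mathcal E$ and on each copy gives the first inequality.

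For the second, start with an optimal graph of width at most $m$ for $\mathcal E$. For each hyperedge $e$ that it covers, take an optimal graph of width at most $m+3(L-1)$ on the corresponding copy of $\mathcal E^L$, and join all its vertices to the complete set $e$. This raises its width by three and preserves decomposability, as is seen by numbering $e$ first. Attach it by the graph product over $e$, and leave the vertices of the other copies isolated. The resulting graph is decomposable, has width at most $m+3L$, and covers at least $\operatorname{opt}_m(\mathcal E)^{L+1}$ hyperedges. $\square$

### 5.2. From hypergraphs to data

**Lemma 5.2.** *Fix $K$ and $r$ with $2\le r\le K+1$. Given a hypergraph whose hyperedges all have size $r$, one can construct in polynomial time a sample of binary variables, indexed by its vertices, and a number $a>0$ such that the likelihood gain satisfies*
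$$|a\,s(\mathcal G)-\operatorname{cov}(\mathcal G)|\le\tfrac14\qquad\text{for all }\mathcal G\in\mathfrak U_K.$$

*Proof.* See the Appendix. $\square$

We can now prove the lower bound.

**Theorem 5.3.** *There is a function*
$$\rho(k)=k^{k/3}(\log k)^{-O(k)}$$
*such that the following holds for all sufficiently large $k$ and every fixed $K\ge k$. Unless $\mathrm P=\mathrm{NP}$, no polynomial time algorithm, given a sample of binary variables, always returns a graph in $\mathfrak U_K$ whose likelihood gain is at least $\operatorname{opt}_k/\rho(k)$. The same holds for the hypergraph score of Example 2.2.*

*Proof.* Let
$$m=\lceil k/\log k\rceil,\qquad L=\lfloor(k-m)/3\rfloor+1,\qquad\rho(k)=\tfrac12\Delta^L,$$
with $\Delta$ as in Theorem 4.5. Then $m+3(L-1)\le k$ and $3L\le k+1$. Since $\log\Delta=\log k-O(\log\log k)$, we have
$$\log\rho(k)=\tfrac13k\log k-O(k\log\log k).$$

From a matching instance construct $\mathcal E$ and $Y$ by Theorem 4.5, and then $\mathcal E^L$. Its size is polynomial, since $L$ is fixed. Put $Q=(Y/\Delta)^L\ge1$. By Lemma 5.1, a perfect instance has $\operatorname{opt}_k(\mathcal E^L)\ge Y^L$, while a deficient one has $\operatorname{opt}_K(\mathcal E^L)\le Q$. As $Y^L/\rho(k)=2Q>Q$, the assertion for hypergraphs follows from Theorem 2.1.

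For the likelihood, apply Lemma 5.2 to $\mathcal E^L$, with $r=3L$. Run the supposed algorithm on the resulting sample, and let $\mathcal G$ be its output. If the instance is perfect, then
$$\operatorname{cov}(\mathcal G)\ge\frac{Y^L-\frac14}{\rho(k)}-\frac14\ge\frac32Q-\frac14>Q.$$
If it is deficient, then $\operatorname{cov}(\mathcal G)\le Q$. Counting the covered hyperedges thus distinguishes the two cases in polynomial time. $\square$

Together with Theorem 3.3, this gives the order of the best factor.

**Corollary 5.4.** *Let $\rho^*(k)$ be the infimum of the factors that polynomial time algorithms achieve for the likelihood gain over $\mathfrak U_k$. If $\mathrm P\ne\mathrm{NP}$, then*
$$\big(\tfrac13-o(1)\big)k\log k\le\log\rho^*(k)\le k\log k+O(k).$$

## 6. Discussion

The factorial loss in approximating networks of bounded treewidth belongs to the problem itself. It arises because the same $m$ units of width can be reused at each of about $k/3$ successive separators, and each use presents an independent problem with a gap of nearly $m$.

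### 6.1. Open questions

The constant in Corollary 5.4 lies between $1/3$ and $1$, and we have not identified it. The value $1/3$ reflects the three vertices in each hyperedge of Section 4. An instance with a larger gap per vertex would raise it directly, by the argument of Lemma 5.1.

For pairs, a maximum spanning forest achieves the factor $k$, since a graph of treewidth at most $k$ is a union of $k$ forests. This leaves a gap above Corollary 4.6. Our lower bounds also say nothing about small widths such as $k=2$.

### 6.2. Computation

The linear program of Section 3 has $O(|V|^{k+1})$ variables, which for fixed $k$ is of the same order as the table of local gains. Its guarantee improves on (1.1) for every $k\ge3$.

Theorem 5.3 concerns the worst case and relative error. Its samples have nearly uniform marginals of low order, so it does not exclude guarantees with a small additive error, or guarantees for data drawn from a network of small treewidth.

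### 6.3. Extensions

Both bounds apply to Bayesian networks whose moral graph has treewidth at most $k$. Every such network is a submodel of a decomposable model of width at most $k$, which can be found in polynomial time for fixed $k$ [Arnborg, Corneil and Proskurowski (1987)]. Conversely, a perfect numbering turns each decomposable model into such a network. The two likelihood problems therefore have the same optimum and the same attainable factors.

## Appendix: Proofs

**Proof of Lemma 4.4.** Write $V_{m+1}=\Omega$, so that $|V_j|\ge N|V_{j-1}|$ for $2\le j\le m+1$. Fix a perfect numbering of $\mathcal G$. Constants implicit in $O(\cdot)$ depend only on $m$.

Call $v\in V_j$ *regular* if it is not a parent of any vertex in $V_1\cup\dots\cup V_{j-1}$. The number of irregular vertices in $V_j$ is at most
$$K\big(|V_1|+\dots+|V_{j-1}|\big)\le 2K|V_j|/N. \tag{A.1}$$
If $v$ is regular, all its neighbours in $V_1\cup\dots\cup V_{j-1}$ are its parents, and so they are pairwise adjacent.

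Write $a\approx a'$ if the hubs $a$ and $a'$ are equal or adjacent. Counting the edges of induced subgraphs gives
$$\#\{(a,a')\in V_i\times V_{i'}:a\approx a'\}\le3K|V_{i'}|\qquad(i\le i'). \tag{A.2}$$

To prove (i), fix $2\le j\le m$, and let $v=(u_1,\dots,u_j;\beta)$ be uniform on $V_j$. For $\tau\in\{1,2,3\}^j$, define $\beta_j^\tau=\beta$ and
$$\beta_{i-1}^\tau=\beta_i^\tau(\tau_1,\dots,\tau_i)\qquad(2\le i\le j).$$
Put $a_i^\tau=(u_1,\dots,u_i;\beta_i^\tau)$. If there is a node with label $v$ and pattern $\tau$, then $a_i^\tau$ is the label of its ancestor at level $i$.

Let $\tau\ne\tau'$. Then $\beta(\tau)$ and $\beta(\tau')$ are independent and uniform on $B_{j-1}$, and independent of $u_1,\dots,u_j$. Evaluating a uniform map at a fixed argument gives a uniform value. Hence, for $1\le i\le i'<j$, the pair $(a_i^\tau,a_{i'}^{\tau'})$ takes any given value with probability at most
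$$\frac1{b_i|V_{i'}|}\le\frac1{N|V_{i'}|}.$$
By (A.2), $\Pr(a_i^\tau\approx a_{i'}^{\tau'})\le3K/N$.

If $v$ is regular and labels two active nodes, then it is adjacent to some $a_i^\tau$ and some $a_{i'}^{\tau'}$ with $\tau\ne\tau'$ and $i\le i'<j$. It follows that $a_i^\tau\approx a_{i'}^{\tau'}$. By (A.1) and a union bound over $\tau,\tau',i,i'$, only a fraction $O(K/N)$ of the hubs in $V_j$ label more than one active node. No hub labels more than $3^m$ nodes, so level $j$ has at most $|V_j|(1+O(K/N))$ active nodes. No node of level $1$ is active, and (i) follows from (4.1).

To prove (ii), let $c$ and $c'$ be nodes of levels $i\le i'$, neither being an ancestor of the other. Let $c_0$ be their last common ancestor, and let $c_1$ and $c_1'$ be its children in the directions of $c$ and $c'$. If $c_1$ and $c_1'$ have the same type, they cannot both lie in $R$. Otherwise, given $c'\in R$, the child of $c_0$ having the type of $c_1$ is either not drawn or drawn uniformly from at least $N$ candidates. In both cases,
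$$\Pr(c\in R,\ c'\in R)\le\frac1{N|V_{i'}|}.$$
By (A.2), at most $9^m\cdot3K|V_{i'}|$ pairs of nodes at these levels satisfy $\operatorname{lab}(c)\approx\operatorname{lab}(c')$. Summing over the levels, the probability that $R$ contains two incomparable nodes with labels related by $\approx$ is $O(K/N)$.

Together with (A.1), this shows that all but a fraction $O(K/N)$ of the clients are regular and have no such pair in their tree. Let $\omega$ be one of these, and consider the nodes of $R(\omega)$ whose labels are adjacent to $\omega$. By regularity, any two of their labels are related by $\approx$, so the nodes lie on a single path from the root. Their labels then have different levels, and hence are adjacent. All these nodes except possibly the one nearest the root are therefore active, and there are at most $Z(\omega)+1$ of them. $\square$

**Proof of Lemma 5.2.** Let the hypergraph be $\mathcal E$, on a set $V$ of $n$ vertices. For $x\in\{-1,1\}^V$ and $T\subseteq V$, write $x^T=\prod_{v\in T}x_v$. Put $d=K+1+r$.

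We first take a list $\mathcal S$ of points of $\{-1,1\}^V$ on which any $d$ or fewer coordinates are jointly uniform, using the construction of Joffe (1974). Embed $V$ in a field of characteristic two with at most $2n$ elements, and fix a nonzero $\mathbb F_2$-linear functional $\ell$ on the field. For each polynomial $P$ of degree less than $d$, list the point $x_v=(-1)^{\ell(P(v))}$. Uniformity follows by interpolation, and $|\mathcal S|\le(2n)^d$.

For $e\in\mathcal E$, let $\mathcal S_e$ be the half of $\mathcal S$ on which $x^e=1$. For nonempty $T$ with $|T|\le K+1$,
$$2\sum_{x\in\mathcal S_e}x^T=\sum_{x\in\mathcal S}(1+x^e)x^T=\begin{cases}|\mathcal S|,&T=e,\\0,&T\ne e.\end{cases}$$

Let $D=2^{K+1}$, $M=|\mathcal E|+16nD^3$ and $\varepsilon=1/M$. The sample consists of two copies of each $\mathcal S_e$, together with $M-|\mathcal E|$ copies of $\mathcal S$. By Fourier inversion, its marginal distribution on a set $A$ with $|A|\le K+1$ is
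$$2^{-|A|}\big(1+\varepsilon F_A(x)\big),\qquad F_A(x)=\sum_{e\in\mathcal E,\ e\subseteq A}x^e.$$
Since $r\ge2$, each single variable is uniform. The function of Example 2.1 is therefore
$$\phi(A)=\mathbb E_0\big[(1+\varepsilon F_A)\log(1+\varepsilon F_A)\big],$$
where $\mathbb E_0$ is expectation under the uniform distribution.

Let $w(A)$ be the number of hyperedges contained in $A$. Then $\mathbb E_0F_A=0$, $\mathbb E_0F_A^2=w(A)$ and $|F_A|\le D$. For $|z|\le1/2$, Taylor's theorem gives
$$\big|(1+z)\log(1+z)-z-\tfrac12z^2\big|\le|z|^3.$$
Hence $|\phi(A)-\frac12\varepsilon^2w(A)|\le\varepsilon^3D^3$.

For $\mathcal G\in\mathfrak U_K$, the sum (2.1) involves $2n$ values of $\phi$, all on sets of size at most $K+1$. The same sum with $w$ in place of $\phi$ is $\operatorname{cov}(\mathcal G)$. Taking $a=2/\varepsilon^2$, we conclude that
$$|a\,s(\mathcal G)-\operatorname{cov}(\mathcal G)|\le4nD^3\varepsilon\le\tfrac14.\qquad\square$$

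## References

Arnborg, S., Corneil, D. G. and Proskurowski, A. (1987). Complexity of finding embeddings in a $k$-tree. *SIAM J. Algebraic Discrete Methods* **8** 277–284.

Byrne, S. and Dawid, A. P. (2015). Structural Markov graph laws for Bayesian model uncertainty. *Ann. Statist.* **43** 1647–1681.

Chow, C. K. and Liu, C. N. (1968). Approximating discrete probability distributions with dependence trees. *IEEE Trans. Inform. Theory* **14** 462–467.

Garey, M. R. and Johnson, D. S. (1979). *Computers and Intractability*. Freeman, San Francisco.

Garg, N., Konjevod, G. and Ravi, R. (2000). A polylogarithmic approximation algorithm for the group Steiner tree problem. *J. Algorithms* **37** 66–84.

Halperin, E. and Krauthgamer, R. (2003). Polylogarithmic inapproximability. In *Proc. 35th ACM Symposium on Theory of Computing* 585–594.

Harris, T. E. (1960). A lower bound for the critical probability in a certain percolation process. *Proc. Cambridge Philos. Soc.* **56** 13–20.

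Harviainen, J., Sommer, F. and Sorge, M. (2026). Exact and approximate algorithms for polytree learning. arXiv:2605.03622.

Joffe, A. (1974). On a set of almost deterministic $k$-independent random variables. *Ann. Probab.* **2** 161–162.

Karger, D. and Srebro, N. (2001). Learning Markov networks: Maximum bounded tree-width graphs. In *Proc. 12th ACM–SIAM Symposium on Discrete Algorithms* 392–401.

Korhonen, J. H. and Parviainen, P. (2013). Exact learning of bounded tree-width Bayesian networks. In *Proc. 16th International Conference on Artificial Intelligence and Statistics*.

Kumar, K. S. S. and Bach, F. (2013). Convex relaxations for learning bounded-treewidth decomposable graphs. In *Proc. 30th International Conference on Machine Learning*.

Lauritzen, S. L. (1996). *Graphical Models*. Oxford Univ. Press, Oxford.

Motzkin, T. S. and Straus, E. G. (1965). Maxima for graphs and a new proof of a theorem of Turán. *Canad. J. Math.* **17** 533–540.

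Narasimhan, M. and Bilmes, J. (2004). PAC-learning bounded tree-width graphical models. In *Proc. 20th Conference on Uncertainty in Artificial Intelligence*.

Petrank, E. (1994). The hardness of approximation: Gap location. *Comput. Complexity* **4** 133–157.

Srebro, N. (2003). Maximum likelihood bounded tree-width Markov networks. *Artificial Intelligence* **143** 123–138.
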